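# Sparse domination by a single Vitali selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Ibañez-Firnkorn, Rivera-Ríos, Xue and Yabuta proved pointwise sparse domination for multilinear bounded oscillation operators and their commutators on measure spaces with a ball-basis. We give a short, self-contained proof of their theorem. In every ball we mark a large subset on which the localized operator is small, and we apply Vitali's selection to these subsets. The selected family is sparse by construction, and the domination follows from a finite telescoping sum. No stopping-time tree, pruning, packing estimate or maximal truncation is needed.

## 1. Introduction

### 1.1. Setting

Let $(\Sigma,\mu)$ be a measure space. A *ball-basis* is a family of measurable sets, called balls, with the following properties for some $K\ge 1$.

- **(B1)** $0<\mu(B)<\infty$ for every ball $B$.
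- **(B2)** Any two points lie in a common ball.
- **(B3)** For every measurable $E$ and every $\varepsilon>0$ there is a countable union $W$ of balls with $\mu(E\triangle W)<\varepsilon$.
- **(B4)** To every ball $B$ is assigned a ball $B^*$ with $\mu(B^*)\le K\mu(B)$. It contains every ball $Q$ that meets $B$ and satisfies $\mu(Q)\le 2\mu(B)$. Moreover, $Q\subset B$ implies $Q^*\subset B^*$.

In particular $B\subset B^*$. No doubling condition is assumed, and $\mu$ may have atoms. A family $\mathcal S$ of balls is *$\eta$-sparse* if there are pairwise disjoint measurable sets $E_P\subset P$, $P\in\mathcal S$, with $\mu(E_P)\ge\eta\mu(P)$.

Fix $m\ge1$ and $1\le r<\infty$. For $\vec f=(f_1,\dots,f_m)\in(L^r)^m$ write $\vec f\mathbf 1_E=(f_1\mathbf 1_E,\dots,f_m\mathbf 1_E)$, and put
$$
\langle f\rangle_B=\Big(\frac1{\mu(B)}\int_B|f|^r\,d\mu\Big)^{1/r},\qquad
\langle\vec f\rangle_B=\prod_{i=1}^m\langle f_i\rangle_B,\qquad
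Mf(x)=\sup_{B\ni x}\langle f\rangle_B .
$$

Let $T$ assign to each $\vec f\in(L^r)^m$ a function $T\vec f$ on $\Sigma$ with values in a Banach space, whose norm we denote by $|\cdot|$. We assume that $|T\vec f|$ is measurable and that, for each $x$, the quantity $|T\vec f(x)|$ is a seminorm in each $f_i$. This includes both classes considered in [1]: Banach-valued $m$-linear operators and real-valued $m$-sublinear operators.

Throughout, we assume the following for all $\vec f\in(L^r)^m$.

- **(T1)** For every ball $B$ with $B^*\ne\Sigma$ there is a ball $Q\supsetneq B$ such that
$$
|T(\vec f\mathbf 1_{Q^*})(x)-T(\vec f\mathbf 1_{B^*})(x)|\le C_1\langle\vec f\rangle_{Q^*}\qquad(x\in B).
$$
- **(T2)** For every ball $Q$ and all $x,y\in Q$,
$$
\big|\big(T\vec f-T(\vec f\mathbf 1_{Q^*})\big)(x)-\big(T\vec f-T(\vec f\mathbf 1_{Q^*})\big)(y)\big|\le C_2\prod_{i=1}^m\sup_{B\supset Q}\langle f_i\rangle_B .
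$$
- **(W)** For every $\lambda>0$,
$$
\mu\{|T\vec f|>\lambda\}\le\Big(C_3\lambda^{-1}\prod_{i=1}^m\|f_i\|_r\Big)^{r/m}.
$$

Conditions (T1) and (T2) define a *multilinear bounded oscillation operator*, and (W) is the weak type hypothesis. Put $C(T)=C_1+C_2+C_3$.

For real measurable $b_1,\dots,b_m$ and a multi-index $\alpha$, the commutator is
$$
[T,\mathbf b]_\alpha\vec f(x)=T(\vec f^{\,x})(x),\qquad f_i^x=(b_i(x)-b_i)^{\alpha_i}f_i .
$$
Since $T$ acts on $(L^r)^m$, this makes sense when $b_i^{\alpha_i}f_i\in L^r$ for all $i$. We assume this whenever a commutator appears.

The following is the first main theorem of [1], and the weighted and decay estimates of that paper are derived from it. We write $b_{i,P}$ for the mean of $b_i$ over $P$.

**Theorem A** ([1, Theorem 1.5]). *Let $B$ be a ball, and let $f_i\in L^r$ satisfy $\int_\Sigma|f_i|^r\le2\int_B|f_i|^r$. Let $\alpha\in\{0,1\}^m$ and $\tau=\{i:\alpha_i=1\}$. There are two $\frac1{2K^3}$-sparse families $\mathcal S_1,\mathcal S_2$ such that, for a.e. $x\in B$,*
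$$
|T\vec f(x)|\lesssim C(T)\sum_{k=1}^2\sum_{P\in\mathcal S_k}\langle\vec f\rangle_P\mathbf 1_P(x),\qquad
|[T,\mathbf b]_\alpha\vec f(x)|\lesssim C(T)\sum_{k=1}^2\sum_{P\in\mathcal S_k}\Lambda_P(x)\mathbf 1_P(x),
$$
*where the implicit constants depend only on $K,m,r$, and*
$$
\Lambda_P(x)=\sum_{\tau_1\uplus\tau_2=\tau}\ \prod_{i\in\tau_1}|b_i(x)-b_{i,P}|\prod_{i\in\tau_2}\langle(b_i-b_{i,P})f_i\rangle_P\prod_{i\notin\tau_2}\langle f_i\rangle_P .
$$

### 1.2. Previous proofs

In $\mathbb R^n$, short proofs of pointwise sparse domination were given by Lacey [4], Lerner [5], and Lerner and Ombrosi [6]. They cover an exceptional set by dyadic cubes and repeat the construction inside each cube. Sparseness comes from the nesting of dyadic cubes.

In a general ball-basis, different branches of this recursion overlap. Karagulyan [2], who introduced ball-bases and bounded oscillation operators, overcame this difficulty for $m=1$. The proof of Theorem A follows his method and has four stages:

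1. a weak type bound for the maximal truncation of $T$ [1, Theorem 4.1];
2. estimates for the differences of truncations along nested balls [1, Lemmas 4.2–4.4];
3. the recursive construction of a tree of stopping balls [1, Lemmas 5.1–5.2];
4. a pruning of the tree and a splitting by parity of scale, followed by proofs that the remaining balls are sparse and still dominate $T$ [1, Lemmas 5.3–5.5].

The simplest earlier treatment of general ball-bases that I know is Karagulyan's later paper [3]. It keeps the technique of [2], but isolates its main ingredient as a function-free sparsification statement [3, Proposition 3.1]. Its domination theorem is for $m=1$ and uses one sparse family. It also covers fractional averages and gives extra information on the family, which we do not pursue here. The extensions [7, 8] build on the geometric lemmas of [2].

### 1.3. What is new

The main contribution is a proof that avoids all four stages. It gives a somewhat stronger statement.

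**Theorem 1.** *Let $V_1,\dots,V_m\subset L^r$ be subspaces of dimension at most $d$, where $d\ge 1$, and let $V=V_1\times\dots\times V_m$. Let $R$ be a ball such that*
$$
\int_\Sigma|g|^r\,d\mu\le2\int_R|g|^r\,d\mu\qquad(g\in V_1\cup\dots\cup V_m).\tag{1}
$$
*Then there are a null set $N$ and a countable $\frac1{2K^2}$-sparse family $\mathcal S$ of balls contained in $R^{***}$ such that*
$$
|T\vec g(x)|\le c\,C(T)\sum_{P\in\mathcal S}\langle\vec g\rangle_P\mathbf 1_P(x)\qquad\text{for all }x\in R\setminus N\text{ and all }\vec g\in V.\tag{2}
$$
*The constant $c$ depends only on $K,m,r,d$.*

The choice $V_i=\operatorname{span}\{f_i\}$, $R=B$ gives the first inequality of Theorem A. Commutators need no separate construction, because the functions $f_i^x$ stay in a fixed finite-dimensional space as $x$ varies.

In Section 4 we obtain all of Theorem A in this way. We get one family instead of two, a better sparseness constant, and commutators of every order. The assumption that $B$ carries half the mass of the $f_i$ is not needed.

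The idea is as follows. Every ball $Q$ has a large subset $G_Q$ on which the localized operator and maximal function are small. Going from large balls to small ones, we select balls whose sets $G_Q$ are pairwise disjoint, so the selected family is sparse. Each candidate ball then shares a good point with a selected ball of comparable or larger size. By (T2), one common good point is enough to compare the truncations of $T$ associated with the two balls.

**Borrowed ideas.** Exceptional sets of localized operators are used as in [4, 5], and comparing truncations at a well-chosen point is an idea of [6]. Greedy selection of sparse families goes back to Córdoba and Fefferman [9], and is used for maximal functions in [10, Theorem 1.5]. Treating a finite-dimensional space of functions at once is the idea of convex body domination [11], which is known to yield commutator bounds [12, 13]. Auerbach bases are used for convex body domination in [14]. Parts (a) and (b) of Lemma 3 are the maximal inequality and a form of the density property from [2]. Everything we use is proved below.

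## 2. Standard tools

Dividing $T$ by $C(T)$, we assume in Sections 2 and 3 that $C(T)=1$.

Define the *rank* of a ball by $\operatorname{rk}Q=\lfloor\log_2\mu(Q)\rfloor$. By (B4),
$$
Q\cap D\ne\varnothing\ \text{ and }\ \operatorname{rk}Q\le\operatorname{rk}D\quad\Longrightarrow\quad Q\subset D^*.\tag{3}
$$

**Lemma 2** (Vitali selection). *Let $\mathcal Q$ be a family of balls whose ranks are bounded above, and let a nonempty set $G_Q\subset Q$ be given for each $Q\in\mathcal Q$. There is a subfamily $\mathcal D\subset\mathcal Q$ such that:*

- *the sets $G_D$, $D\in\mathcal D$, are pairwise disjoint;*
- *for each $Q\in\mathcal Q$ there is $D\in\mathcal D$ with $G_Q\cap G_D\ne\varnothing$ and $\operatorname{rk}Q\le\operatorname{rk}D$, and hence $Q\subset D^*$.*

*Any one prescribed ball of the highest rank may be included in $\mathcal D$.*

*Proof.* Start with the prescribed ball, if there is one, and run through the ranks in decreasing order. At each rank, add a maximal collection of balls of that rank subject to all the chosen sets $G_D$ being pairwise disjoint. Such a collection exists by Zorn's lemma. The second property follows from maximality. ∎

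Put $\Gamma\vec f=\max\{|T\vec f|,\ \prod_iMf_i\}$, with the convention $0\cdot\infty=0$.

**Lemma 3.**

*(a) For $h\in L^r$ and $\lambda>0$, the set $\{Mh>\lambda\}$ is contained in a measurable set of measure at most $K\lambda^{-r}\|h\|_r^r$.*

*(b) Suppose that every ball $Q$ is given a measurable subset $G_Q$ with $\mu(G_Q)\ge\mu(Q)/2$. Then almost every point of any ball $R$ lies in some $G_Q$.*

*(c) Let $V=V_1\times\dots\times V_m$ with $V_i\subset L^r$ and $\dim V_i\le d$. For each measurable set $P$ and each $t>0$ there is a measurable set $\Omega$ with $\mu(\Omega)\le t$ such that*
$$
\Gamma(\vec g\mathbf 1_P)(y)\le A_0\,t^{-m/r}\prod_{i=1}^m\|g_i\mathbf 1_P\|_r\qquad(y\notin\Omega,\ \vec g\in V),
$$
*where $A_0=d^m(d^m+Kmd)^{m/r}$.*

*Proof.* (a) The balls with $\langle h\rangle_Q>\lambda$ satisfy $\mu(Q)<\lambda^{-r}\int_Q|h|^r$, so their ranks are bounded above. Apply Lemma 2 to them with $G_Q=Q$. The selected balls are disjoint, so $\sum_D\mu(D)\le\lambda^{-r}\|h\|_r^r$, and there are only countably many of them. The set $\bigcup_DD^*$ has the required properties.

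(b) Among countable unions $U$ of sets $G_Q$, choose one that maximizes $\mu(R\cap U)$; the union of a maximizing sequence will do. Put $N=R\setminus U$. For every ball $Q$ we have $\mu(N\cap G_Q)=0$, and hence $\mu(Q\setminus N)\ge\mu(Q)/2$.

By (B3), there is a countable union $W$ of balls with $\mu(N\triangle W)<\varepsilon$. Then $M\mathbf 1_{W\setminus N}>3^{-1/r}$ on $W$, so (a) gives $\mu(W)\le3K\varepsilon$. Thus $\mu(N)\le(3K+1)\varepsilon$ for every $\varepsilon>0$.

(c) Each space $\{g\mathbf 1_P:g\in V_i\}$ has an Auerbach basis $(e_{ij})_j$. This means that $\|e_{ij}\|_r=1$ and that every $h=\sum_jc_je_{ij}$ satisfies $|c_j|\le\|h\|_r$. To obtain one, maximize the absolute value of the determinant over tuples of unit vectors and use Cramer's rule.

Define $s>0$ by $(d^m+Kmd)s^{-r}=t$. By (W) and (a), there is a measurable set $\Omega$ with $\mu(\Omega)\le t$ outside which
$$
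|T(e_{1j_1},\dots,e_{mj_m})|\le s^m\quad\text{and}\quad Me_{ij}\le s
$$
for all choices of indices. Expand each $g_i\mathbf 1_P$ in its basis and use the sublinearity of $|T|$ and $M$. This gives $\Gamma(\vec g\mathbf 1_P)\le(ds)^m\prod_i\|g_i\mathbf 1_P\|_r$ outside $\Omega$. ∎

As usual, we have identified inputs that agree almost everywhere. If one prefers not to, complete each basis in (c) by finitely many null functions. By (W), the additional terms vanish outside a null set, which can be added to $\Omega$.

## 3. Proof of Theorem 1

### Step 1. The sparse family

Put $A=A_0(8K^2)^{m/r}\ge1$. For each ball $P$, Lemma 3(c) gives a set $\Omega(P)$ with
$$
\mu(\Omega(P))\le\frac{\mu(P)}{4K^2},\qquad
\Gamma(\vec g\mathbf 1_P)\le A\langle\vec g\rangle_P\ \text{ outside }\Omega(P),\ \text{ for all }\vec g\in V.\tag{4}
$$
By (1) and (B4), $\|g_i\|_r^r\le2K^2\mu(R)\langle g_i\rangle_{R^{**}}^r$. So Lemma 3(c) with $P=\Sigma$ gives a set $\Omega_\infty$ with
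$$
\mu(\Omega_\infty)\le\frac{\mu(R)}4,\qquad
\Gamma\vec g\le A\langle\vec g\rangle_{R^{**}}\ \text{ outside }\Omega_\infty,\ \text{ for all }\vec g\in V.\tag{5}
$$

For every ball $Q$ define
$$
G_Q=Q\setminus\big(\Omega(Q^*)\cup\Omega(Q^{**})\big).
$$
Since $\mu(Q^*)\le\mu(Q^{**})\le K^2\mu(Q)$, we have $\mu(G_Q)\ge\mu(Q)/2$.

Let $\mathcal Q$ consist of the balls that meet $R$ and have rank at most $\operatorname{rk}R$. Apply Lemma 2 to obtain $\mathcal D\subset\mathcal Q$ with $R\in\mathcal D$, and set
$$
\mathcal S=\{D^{**}:D\in\mathcal D\}.
$$
For each $P\in\mathcal S$ choose one $D\in\mathcal D$ with $D^{**}=P$, and put $E_P=G_D$. These sets are disjoint and $\mu(E_P)\ge\mu(P)/(2K^2)$. Hence $\mathcal S$ is $\frac1{2K^2}$-sparse.

By (3), every $D\in\mathcal D$ lies in $R^*$, so every member of $\mathcal S$ lies in $R^{***}$. The family is countable because the sets $G_D$ are disjoint subsets of $R^*$ of positive measure.

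By Lemma 3(b), there is a null set $N$ such that every point of $R\setminus N$ lies in some $G_Q$. For the rest of the proof, fix $x\in R\setminus N$ and $\vec g\in V$, and write
$$
F(P)=T(\vec g\mathbf 1_P)(x)
$$
for measurable sets $P$. Then $F(\varnothing)=0$, and we must estimate $F(\Sigma)$.

### Step 2. Comparison at a good point

Call a pair $(P,Q)$, consisting of a measurable set and a ball, *admissible* if
$$
x\in Q,\qquad P\subset Q^*,\qquad|F(Q^*)-F(P)|\le A\langle\vec g\rangle_{Q^*}.
$$
We claim that if $(P,Q)$ is admissible, $P'\supset Q^*$ is measurable and $y\in G_Q$, then
$$
|F(P')-F(P)|\le4A\,\Gamma(\vec g\mathbf 1_{P'})(y).\tag{6}
$$

Let $\lambda=\Gamma(\vec g\mathbf 1_{P'})(y)$. Since $y\in Q\subset Q^*\subset P'$,
$$
\langle\vec g\rangle_{Q^*}\le\prod_i\sup_{B\supset Q}\langle g_i\mathbf 1_{P'}\rangle_B\le\prod_iM(g_i\mathbf 1_{P'})(y)\le\lambda .
$$
Apply (T2) to the tuple $\vec g\mathbf 1_{P'}$, the ball $Q$ and the points $x,y$. Since $y\notin\Omega(Q^*)$, we may also use (4) for $Q^*$. We obtain
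$$
|F(P')-F(Q^*)|\le|T(\vec g\mathbf 1_{P'})(y)|+|T(\vec g\mathbf 1_{Q^*})(y)|+\lambda\le\lambda+A\lambda+\lambda .
$$
Admissibility gives $|F(Q^*)-F(P)|\le A\lambda$. Adding the two estimates proves (6).

### Step 3. A finite chain from $\varnothing$ to $\Sigma$

Put $P_0=\varnothing$ and choose a ball $Q_0$ with $x\in G_{Q_0}$. By (4), the pair $(P_0,Q_0)$ is admissible. Given an admissible pair $(P_j,Q_j)$, there are two cases.

*Case 1: $\operatorname{rk}Q_j>\operatorname{rk}R$.* Then $\mu(G_{Q_j})>\mu(R)/2$, so there is a point $y\in G_{Q_j}\setminus\Omega_\infty$. Put $P_{j+1}=\Sigma$ and stop. By (6) and (5),
$$
|F(P_{j+1})-F(P_j)|\le4A^2\langle\vec g\rangle_{R^{**}}.\tag{7}
$$

*Case 2: $\operatorname{rk}Q_j\le\operatorname{rk}R$.* Then $Q_j\in\mathcal Q$, since $x\in Q_j\cap R$. By Lemma 2 there are $D\in\mathcal D$ and $y\in G_{Q_j}\cap G_D$ with $\operatorname{rk}Q_j\le\operatorname{rk}D$ and $Q_j\subset D^*$.

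Put $P_{j+1}=D^{**}\in\mathcal S$. By (B4) this ball contains $Q_j^*$, and hence it contains $x$ and $P_j$. Since $y\notin\Omega(D^{**})$, (6) and (4) give
$$
|F(P_{j+1})-F(P_j)|\le4A^2\langle\vec g\rangle_{P_{j+1}}.\tag{8}
$$
If $P_{j+1}=\Sigma$, stop. Otherwise apply (T1) to $\vec g$ and the ball $D^*$, which contains $x$. This gives a ball $Q_{j+1}\supsetneq D^*$ with
$$
|F(Q_{j+1}^*)-F(P_{j+1})|\le\langle\vec g\rangle_{Q_{j+1}^*}.
$$
Also $P_{j+1}\subset Q_{j+1}^*$ by (B4), so $(P_{j+1},Q_{j+1})$ is admissible. The ball $Q_{j+1}$ meets $D$ but is not contained in $D^*$. Therefore (3) forces
$$
\operatorname{rk}Q_{j+1}>\operatorname{rk}D\ge\operatorname{rk}Q_j .
$$

The ranks increase strictly, and the process stops at the latest when they exceed $\operatorname{rk}R$. We thus obtain a finite chain
$$
\varnothing=P_0\subset P_1\subset\dots\subset P_n=\Sigma,\qquad
T\vec g(x)=\sum_{j=0}^{n-1}\big(F(P_{j+1})-F(P_j)\big).
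$$
Terms with $P_{j+1}=P_j$ vanish. The remaining terms from Case 2 correspond to distinct members of $\mathcal S$ containing $x$. Case 1 occurs at most once, and $x\in R^{**}\in\mathcal S$. Summing (7) and (8), we get
$$
|T\vec g(x)|\le8A^2\sum_{P\in\mathcal S}\langle\vec g\rangle_P\mathbf 1_P(x).
$$
This is (2). ∎

## 4. Commutators and Theorem A

**Corollary 4.** *Let $B$ be any ball and $\alpha$ any multi-index, and suppose that $f_i$ and $b_i^{\alpha_i}f_i$ belong to $L^r$ for all $i$. There is one $\frac1{2K^2}$-sparse family $\mathcal S$ such that, for a.e. $x\in B$,*
$$
|T\vec f(x)|\le c\,C(T)\sum_{P\in\mathcal S}\langle\vec f\rangle_P\mathbf 1_P(x),\tag{9}
$$
$$
|[T,\mathbf b]_\alpha\vec f(x)|\le c\,C(T)\sum_{P\in\mathcal S}\prod_{i=1}^m\big\langle(b_i(x)-b_i)^{\alpha_i}f_i\big\rangle_P\,\mathbf 1_P(x).\tag{10}
$$
*The constant $c$ depends only on $K,m,r,\alpha$.*

*Proof.* Let $V_i=\operatorname{span}\{b_i^kf_i:0\le k\le\alpha_i\}$. This is a subspace of $L^r$, because $|b_i|^k\le1+|b_i|^{\alpha_i}$.

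We first find a ball $R\supset B$ satisfying (1). Fix $o\in B$, and choose balls $B_n\ni o$ whose measures tend to $\sup\{\mu(Q):Q\ni o\}\in(0,\infty]$. By (B4), each ball containing $o$ lies in $B_n^*$ for all large $n$. Thus $B\subset B_n^*$ for large $n$, and $\mathbf 1_{B_n^*}\to1$ pointwise by (B2).

By dominated convergence, $\|g\mathbf 1_{\Sigma\setminus B_n^*}\|_r\to0$ for every $g\in V_i$. The convergence is uniform on the unit sphere of the finite-dimensional space $V_i$. Hence $R=B_n^*$ satisfies (1) for large $n$.

Now apply Theorem 1. At a point $x\in B\setminus N$, inequality (2) holds for every $\vec g\in V$. Taking $\vec g=\vec f$ gives (9), and taking $\vec g=\vec f^{\,x}$ gives (10). ∎

*Proof of Theorem A.* Take $\mathcal S_1=\mathcal S_2=\mathcal S$ from Corollary 4. This family is $\frac1{2K^3}$-sparse because $K\ge1$, and (9) gives the first inequality.

For $i\in\tau$, the triangle inequality gives
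$$
\langle(b_i(x)-b_i)f_i\rangle_P\le|b_i(x)-b_{i,P}|\,\langle f_i\rangle_P+\langle(b_i-b_{i,P})f_i\rangle_P .
$$
Multiplying out, the product in (10) is at most $\Lambda_P(x)$. This gives the second inequality. ∎

**Remark.** If all the $f_i$ vanish outside $B$, one can take $R=B$ in Corollary 4. Every ball of $\mathcal S$ then lies in $B^{***}$. This is the additional localization used in [1, Section 6.1] for the local exponential decay estimates.
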